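\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=2.5cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Brooks--Lindenstrauss kernels from a rank inequality]
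{A short construction of Brooks--Lindenstrauss kernels on affine buildings of reduced type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anker, R\'emy and Trojan on the existence of
Brooks--Lindenstrauss kernels on affine buildings of reduced type. An elementary inequality
between the trace and the rank of a matrix replaces both Diophantine approximation and the case
analysis on the spectral parameter. The resulting kernels have smaller support, and all
constants depend only on the root system.
\end{abstract}

\maketitle

\section*{Introduction}

The quantum unique ergodicity conjecture of Z.~Rudnick and P.~Sarnak \cite{RS} predicts that
Laplace eigenfunctions on a compact negatively curved manifold equidistribute as the eigenvalue
grows. In E.~Lindenstrauss' approach to the arithmetic case \cite{Lin}, one step is to show, by
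means of Hecke operators, that limit measures have positive entropy. Sh.~Brooks and
E.~Lindenstrauss \cite{BL10,BL14} found that the Hecke operators at one prime are enough for
this step. Their tool is a kernel on a homogeneous tree which is uniformly small, has a large
eigenvalue on a prescribed eigenfunction, and has no very negative eigenvalue.

In higher rank the tree becomes an affine building $\scrX$, which we take to be irreducible,
regular, thick and locally finite. Let $\Phi$ be its root system, $r$ the rank of $\Phi$, $W$
the Weyl group and $\rho$ the sum of the fundamental co-weights. We write $V_s$ for the set of
special vertices, $\sigma$ for the vectorial distance, $\calF$ for the Gelfand--Fourier
transform and $\Sigma$ for the spectrum; the definitions are recalled in
Section~\ref{sec:buildings}. We prove the main theorem of J.-Ph.~Anker, B.~R\'emy and B.~Trojan
\cite[Theorems A and 3.1]{ART} in the following stronger form.

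\begin{maintheorem}\label{thm:A}
Suppose that $\Phi$ is reduced. There are $c,C,c'>0$, depending only on $\Phi$, such that for
every $z_0\in\Sigma$ and all integers $M,N\geqslant1$ one can find $k:V_s\times V_s\to\CC$
satisfying:
\begin{enumerate}[label=\rm(\roman*)]
\item $k(x,y)$ is a function of $\sigma(x,y)$, and there is an even integer
$R\leqslant cM^{1/r}N$ such that $k(x,y)=0$ unless $\sigma(x,y)\preceq R\rho$; in particular,
$k(x,y)=0$ unless $\sigma(x,y)\preceq cM^{r+1}N^r\rho$;
\item $|k(x,y)|\leqslant Ce^{-c'N}$ for all $x,y\in V_s$;
\item for every $x\in V_s$, we have $\calF\bigl(k(x,\cdot)\bigr)\geqslant-1$ on $\Sigma$ and
$\calF\bigl(k(x,\cdot)\bigr)(z_0)\geqslant M$.
\end{enumerate}
\end{maintheorem}

In \cite{ART} the radius is $cM^{r+1}N^r$, and $M$ and $N$ have to exceed thresholds depending
on the real part of $z_0$. The case of homogeneous trees goes back to \cite{BL10,BL13,BL14},
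and Z.~Shem-Tov \cite{ST} treated $\mathrm{SL}_n(\mathbb{Q}_p)$, with a radius linear in $N$ for
fixed $M$. These constructions dilate a Fej\'er or Dirichlet kernel, and use Diophantine
approximation to find a dilation for which the phases at $z_0$ nearly agree. In \cite{ART} one
then argues separately for real, imaginary and general $z_0$, and the last case requires
comparing a leading term with four error terms. In rank one, S.~Ganguly and N.~Srivastava
\cite{GS} avoided Diophantine approximation by translating the Fej\'er kernel; they handle the
untempered spectrum through the signs of Chebyshev polynomials. For biregular trees, see
C.~Peterson \cite{Pet}.

Let us describe our proof. We dilate by $N$ itself and adapt the coefficients to $z_0$. Let
$s(\nu)$ be the average of $e^{\sprod{z_0}{w.\nu}}$ over $w\in W$. For a suitable finite set $D$
of co-weights divisible by $N$, the transform of our kernel on $\Sigma$ is
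\[
	\frac1S\Bigl|\sum_{\nu\in D}\overline{s(\nu)}\,e^{\sprod{z}{\nu}}\Bigr|^2-1,
	\qquad\text{where}\quad S=\sum_{\nu\in D}|s(\nu)|^2 .
\]
Its value at $z_0$ is $S-1$, so the task is to show that $S$ is large. Now the matrix with
entries $s(\mu-\mu')$ has ones on its diagonal and rank at most $|W|$, and a large matrix with
these properties must have many sizeable entries. This applies to every complex $z_0$, so there
are no cases to distinguish.

The ingredients have the following sources. Forming a Hermitian square and deleting its constant
term is the scheme of \cite{ST,ART}, which follows \cite{BL10}. Support and decay come from
expanding $1/\bfc$. That argument is a condensed version of \cite[Section~2]{ART}, and
\cite[Section~3]{ST} contains a Paley--Wiener variant of it. Taking conjugate eigenvalues as
coefficients is the usual choice in the amplification method, see \cite{IS} and, in higher
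rank, \cite[Appendix~A]{SV}. The trace--rank inequality is classical and underlies the bounds
of L.~Welch \cite{Wel} and N.~Alon \cite{Alon}. Lower bounds for sums such as $S$ belong to
Tur\'an's power sum theory \cite[Chapter~5]{Mon}. Our contribution is to use this inequality to
bound $S$ and thereby construct the kernel. The only results on buildings that we quote are the
Satake isomorphism and the inversion formula, which are also the starting point of \cite{ART}.

Section~\ref{sec:buildings} fixes the notation and states these two results.
Section~\ref{sec:decay} deals with support and decay, and Section~\ref{sec:kernel} proves
Theorem~\ref{thm:A}. Section~\ref{sec:appl}, which is not needed for the proof, records the
operator inequality used in applications. Throughout, $\NN=\{0,1,2,\ldots\}$.

\section{Affine buildings}\label{sec:buildings}

\subsection{Root systems}
Let $\Phi$ be an irreducible reduced root system in a Euclidean space $\fraka$, with simple
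roots $\alpha_1,\ldots,\alpha_r$ and positive roots $\Phi^+$; see \cite[Chapter~VI]{Bou}. The
scalar product is extended bilinearly to $\fraka_\CC$. Let $L$ be the root lattice, $P$ its
dual (the co-weight lattice), $P^+$ the set of dominant co-weights and $Q\subseteq P$ the
co-root lattice. We set $Q^+=\sum_{\alpha\in\Phi^+}\NN\alpha^\vee$ and write
$\mu\preceq\lambda$ if $\lambda-\mu\in Q^+$. In a bound $\mu\preceq R\rho$ where $R$ is not an
even integer, $Q^+$ is to be replaced by the real cone that it spans. Recall that
$2\rho=\sum_{\alpha\in\Phi^+}\alpha^\vee$.

The \emph{height} is the linear form
$\height(\nu)=\frac12\sum_{\alpha\in\Phi^+}\sprod{\nu}{\alpha}$. It equals $1$ on each simple
co-root. Hence it is integer-valued on $Q$ and positive on $Q^+\smallsetminus\{0\}$. It is also
positive on $P^+\smallsetminus\{0\}$. We put
\[
	h=\sum_{\alpha\in\Phi^+}\height(\alpha^\vee)\geqslant|\Phi^+| .
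\]

\subsection{Affine buildings}
Let $\scrX$ be a regular, thick, locally finite affine building with root system $\Phi$, in the
sense of \cite[Section~1]{Par2}. Each panel of cotype $i$ lies in $q_i+1\geqslant3$ chambers.
We put $q_\alpha=q_i$ for $\alpha\in W.\alpha_i$, and
$\chi_0(\lambda)=\prod_{\alpha\in\Phi^+}q_\alpha^{\sprod{\lambda}{\alpha}}$. Since
$q_\alpha\geqslant2$,
\begin{equation}\label{eq:chi}
	\chi_0(\lambda)^{\frac12}\geqslant2^{\height(\lambda)}\quad\text{for all }\lambda\in P^+ .
\end{equation}
Given $x,y\in V_s$, choose an apartment containing both, and identify it with $\fraka$ by a
type-rotating isomorphism sending $x$ to $0$ and $y$ into $P^+$. The image of $y$ is the
\emph{vectorial distance} $\sigma(x,y)$. The sphere $\{y\in V_s:\sigma(x,y)=\lambda\}$ has a
finite cardinality $N_\lambda$ independent of $x$. Averaging over these spheres defines an
operator $A_\lambda$, and the $A_\lambda$ span a commutative algebra $\scrA_0$.

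By a \emph{radial kernel} we mean a function $k(x,y)=k_{\sigma(x,y)}$ with only finitely many
$k_\lambda\neq0$. It is the kernel of the operator $\sum_\lambda k_\lambda N_\lambda A_\lambda$.

\subsection{Spherical harmonic analysis}
For $\nu\in P$, let $e^\nu$ be the function $z\mapsto e^{\sprod{z}{\nu}}$ on $\fraka_\CC$. Let
$\CC[P]^W$ be the algebra of $W$-invariant finite sums $\sum_\nu a_\nu e^\nu$. We call $\nu$ a
\emph{frequency} of such a sum if $a_\nu\neq0$. For $\lambda\in P^+$, the Macdonald function is
\begin{equation}\label{eq:mac}
	P_\lambda(z)=\frac{\chi_0(\lambda)^{-\frac12}}{W(q^{-1})}
	\sum_{w\in W}\bfc(w.z)\,e^{\sprod{w.z}{\lambda}},
	\qquad\text{where}\quad
	\bfc=\prod_{\alpha\in\Phi^+}\frac{1-q_\alpha^{-1}e^{-\alpha^\vee}}{1-e^{-\alpha^\vee}}
\end{equation}
and $W(q^{-1})>0$ is the constant for which $P_0=1$. The \emph{Gelfand--Fourier transform} of a
radial kernel is $\calF k=\sum_\lambda k_\lambda N_\lambda P_\lambda$. It is the function
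denoted by $\calF\bigl(k(x,\cdot)\bigr)$ in Theorem~\ref{thm:A}, whatever the vertex $x$.

We use two standard facts, due to I.~Satake and I.G.~Macdonald for $p$-adic groups (see
\cite{Mac}) and to J.~Parkinson for general buildings.
\begin{itemize}
\item \emph{Satake isomorphism} \cite[Theorem~6.16]{Par1}. The map
$A_\lambda\mapsto P_\lambda$ extends to an algebra isomorphism from $\scrA_0$ onto $\CC[P]^W$.
Thus each element of $\CC[P]^W$ is the transform of a unique radial kernel.
\item \emph{Inversion formula} \cite[Theorem~5.2 and Corollary~5.5]{Par2}. Let
$\mathrm{d}\theta$ be the Haar probability measure on $\TT=\fraka/2\pi L$. For every radial
kernel $k$ and every $\lambda\in P^+$,
\begin{equation}\label{eq:inv}
	k_\lambda=\frac{W(q^{-1})}{|W|}\int_\TT\calF k(i\theta)\,\overline{P_\lambda(i\theta)}\,
	\frac{\mathrm{d}\theta}{|\bfc(i\theta)|^2}.
\end{equation}
\end{itemize}

As in \cite{ART}, the \emph{spectrum} is the set
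\[
	\Sigma=\bigl\{z\in\co\bigl(W.\log\chi_0^{\frac12}\bigr)+i\fraka:
	-\overline{z}\in W.z+2\pi iL\bigr\},
\]
where $\co$ denotes the convex hull. Only the condition on $-\overline z$ will matter. For
$f=\sum_\nu b_\nu e^\nu\in\CC[P]^W$, put $f^\star=\sum_\nu\overline{b_\nu}\,e^{-\nu}$, so that
$f^\star(z)=\overline{f(-\overline z)}$. As $f$ is invariant under $W$ and under translations
by $2\pi iL$, we have
\begin{equation}\label{eq:herm}
	f^\star(z)=\overline{f(z)}\quad\text{for all }z\in\Sigma .
\end{equation}

\section{Finite propagation and decay on affine buildings}\label{sec:decay}

Properties (i) and (ii) of Theorem~\ref{thm:A} can be read off from the frequencies of
$\calF k$.

\begin{lemma}\label{lem:decay}
Let $N\geqslant1$ be an integer and let $k$ be a radial kernel. Suppose that
$\calF k=\sum_\nu a_\nu e^\nu$ has all its frequencies in $NQ\smallsetminus\{0\}$, and that
$|a_\nu|\leqslant1$ for all $\nu$. Then $k_\lambda=0$ unless $\lambda\preceq\nu$ for some
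frequency $\nu$, and
\[
	|k_\lambda|\leqslant10^{|\Phi^+|}\,(2/3)^{N/h}\quad\text{for all }\lambda\in P^+ .
\]
\end{lemma}

\begin{proof}
Expand
\[
	\frac1{\bfc}=\prod_{\alpha\in\Phi^+}\Bigl(\bigl(1-e^{-\alpha^\vee}\bigr)
	\sum_{j\geqslant0}q_\alpha^{-j}e^{-j\alpha^\vee}\Bigr)
	=\sum_{\eta\in Q^+}\gamma_\eta\,e^{-\eta},
\]
and let $t=(3/2)^{1/h}$. For every $\alpha\in\Phi^+$ we have
$t^{\height(\alpha^\vee)}\leqslant3/2$ and $q_\alpha\geqslant2$, so
\begin{equation}\label{eq:gamma}
	\sum_{\eta\in Q^+}|\gamma_\eta|\,t^{\height(\eta)}
	\leqslant\prod_{\alpha\in\Phi^+}\frac{1+3/2}{1-3/4}=10^{|\Phi^+|}.
\end{equation}
In particular the expansion converges uniformly on $i\fraka$. Insert \eqref{eq:mac} into
\eqref{eq:inv}. Both $\calF k(i\theta)$ and $|\bfc(i\theta)|^2$ are $W$-invariant, the latter
being a product over all of $\Phi$. So the $|W|$ resulting integrals are equal, and
\begin{equation}\label{eq:k}
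	k_\lambda=\chi_0(\lambda)^{-\frac12}\int_\TT\calF k(i\theta)\,e^{-i\sprod{\theta}{\lambda}}\,
	\frac{\mathrm{d}\theta}{\bfc(i\theta)}
	=\chi_0(\lambda)^{-\frac12}\sum_{\eta\in Q^+}a_{\lambda+\eta}\,\gamma_\eta .
\end{equation}
This proves the first assertion. If $a_{\lambda+\eta}\neq0$, then $\height(\lambda+\eta)$ is a
multiple of $N$. It is positive, because $\lambda\in P^+$ and $\eta\in Q^+$ are not both zero.
Hence $\height(\lambda)\geqslant N-\height(\eta)$, and \eqref{eq:chi} gives
\[
	\chi_0(\lambda)^{-\frac12}\leqslant t^{-\height(\lambda)}\leqslant t^{-N}\,t^{\height(\eta)} .
\]
The second assertion now follows from \eqref{eq:k} and \eqref{eq:gamma}.
\end{proof}

\section{Kernel construction}\label{sec:kernel}

Here is Theorem~\ref{thm:A} with explicit constants.

\begin{theorem}\label{thm:kernel}
Let $z_0\in\Sigma$, let $M,N\geqslant1$ be integers, and put
$n=\bigl\lfloor\bigl(|W|(M+1)\bigr)^{1/r}\bigr\rfloor$. There is a radial kernel $k$ such that
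\begin{enumerate}[label=\rm(\roman*)]
\item $k(x,y)=0$ unless $\sigma(x,y)\preceq4nN\rho$;
\item $|k(x,y)|\leqslant10^{|\Phi^+|}(2/3)^{N/h}$ for all $x,y\in V_s$;
\item $\calF k\geqslant-1$ on $\Sigma$, and $\calF k(z_0)\geqslant M$.
\end{enumerate}
\end{theorem}

The proof rests on a lower bound for the $W$-invariant function
\[
	s(\nu)=\frac1{|W|}\sum_{w\in W}e^{\sprod{z_0}{w.\nu}},\qquad\nu\in P .
\]

\begin{lemma}\label{lem:rank}
For every $z_0\in\fraka_\CC$ and every non-empty finite set $B\subset P$,
\[
	\sum_{\nu\in B-B}|s(\nu)|^2\geqslant\frac{|B|}{|W|}.
\]
\end{lemma}

\begin{proof}
Consider the matrix $G$ indexed by $B\times B$ with entries
\[
	G_{\mu,\mu'}=s(\mu-\mu')
	=\frac1{|W|}\sum_{w\in W}e^{\sprod{z_0}{w.\mu}}\,e^{-\sprod{z_0}{w.\mu'}} .
\]
Its trace is $|B|$, since $s(0)=1$. It is a sum of $|W|$ matrices of rank one, so its rank $d$
is at most $|W|$. Let $v_1,\ldots,v_d$ be an orthonormal basis of the range of $G$. Then
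$\Tr G=\sum_{j=1}^d v_j^*Gv_j$, and the Cauchy--Schwarz inequality yields
\[
	|B|^2=|\Tr G|^2\leqslant d\sum_{j=1}^d\|Gv_j\|^2
	\leqslant|W|\sum_{\mu,\mu'\in B}|s(\mu-\mu')|^2
	\leqslant|W|\,|B|\sum_{\nu\in B-B}|s(\nu)|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let
\[
	B=\Bigl\{N\sum_{j=1}^r n_j\alpha_j^\vee:n_j\in\{0,\ldots,n\}\Bigr\},
	\qquad
	D=\Bigl\{N\sum_{\alpha\in\Phi^+}n_\alpha\alpha^\vee:n_\alpha\in\{-n,\ldots,n\}\Bigr\}.
\]
The set $D$ contains $B-B$, and it is $W$-stable because $W$ permutes the pairs
$\{\pm\alpha^\vee\}$. As $|B|=(n+1)^r\geqslant|W|(M+1)$, Lemma~\ref{lem:rank} gives
\begin{equation}\label{eq:S}
	S:=\sum_{\nu\in D}|s(\nu)|^2\geqslant M+1 .
\end{equation}
The function $f=\sum_{\nu\in D}\overline{s(\nu)}\,e^\nu$ belongs to $\CC[P]^W$, and so does
$f^\star$. We define $k$ to be the radial kernel with
\begin{equation}\label{eq:def}
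	\calF k=\frac{ff^\star}{S}-1 .
\end{equation}

By \eqref{eq:herm}, we have $\calF k=|f|^2/S-1\geqslant-1$ on $\Sigma$. Averaging $f$ over the
orbit $W.z_0$, on which it is constant, we get
$f(z_0)=\sum_{\nu\in D}\overline{s(\nu)}\,s(\nu)=S$. Hence $\calF k(z_0)=S-1\geqslant M$, which
proves (iii).

The coefficient of $e^\mu$ in $ff^\star$ is the sum of $\overline{s(\nu)}\,s(\nu')$ over the
pairs $\nu,\nu'\in D$ with $\nu-\nu'=\mu$. It equals $S$ for $\mu=0$, and its modulus never
exceeds $S$, by the Cauchy--Schwarz inequality. Therefore the coefficients of $\calF k$ have
modulus at most $1$, and its frequencies are non-zero elements of $D-D\subset NQ$. Each such
element $\mu$ satisfies $\mu\preceq2nN\sum_{\alpha\in\Phi^+}\alpha^\vee=4nN\rho$. So (i) and
(ii) follow from Lemma~\ref{lem:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An element of $W$ is determined by the images of the simple roots, so
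$|W|\leqslant|\Phi|^r\leqslant(2h)^r$. Hence $n\leqslant4hM^{1/r}$, and the even integer
$R=4nN$ is at most $16hM^{1/r}N$. It remains to take $c=16h$, $C=10^{|\Phi^+|}$ and
$c'=h^{-1}\log(3/2)$.
\end{proof}

Note that $16hM^{1/r}N\leqslant16M(8\pi hMN)^r$, so the explicit support bound of
\cite[Theorem~3.1]{ART} is recovered as well.

\section{Applications}\label{sec:appl}

In entropy arguments, property (iii) serves to bound a correlation from below, as in
\cite{BL13,BL14}. With formula \eqref{eq:def}, this bound needs no spectral decomposition. For
$\lambda\in P^+$, let $\lambda^\star$ be the dominant element of $W.(-\lambda)$.

\begin{corollary}
Let $\scrA_0$ act unitally by bounded operators on a Hilbert space, in such a way that
$A_{\lambda^\star}$ is the adjoint of $A_\lambda$. Let $z_0\in\Sigma$, and let $\varphi$ be a
unit vector with $A_\lambda\varphi=P_\lambda(z_0)\varphi$ for all $\lambda\in P^+$. If
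$A\in\scrA_0$ has the kernel \eqref{eq:def}, then for every vector $v$,
\[
	\sprod{Av}{v}\geqslant(M+1)\,|\sprod{v}{\varphi}|^2-\|v\|^2 .
\]
\end{corollary}

\begin{proof}
Let $T\in\scrA_0$ correspond to $f$ under the Satake isomorphism. By \eqref{eq:mac} we have
$P_\lambda^\star=P_{\lambda^\star}$, so $T^*$ corresponds to $f^\star$. Thus $A+1=TT^*/S$, and
$T\varphi=S\varphi$. Consequently
\[
	\sprod{Av}{v}+\|v\|^2=\frac{\|T^*v\|^2}{S}\geqslant\frac{|\sprod{v}{T\varphi}|^2}{S}
	=S\,|\sprod{v}{\varphi}|^2,
\]
and we conclude by \eqref{eq:S}.
\end{proof}

For instance, in an $L^2$ space, let $v$ be the restriction of $\varphi$ to a set carrying at
least $\varepsilon$ of the mass of $|\varphi|^2$. Then $\sprod{Av}{v}\geqslant\varepsilon^2$ as
soon as $M\geqslant1/\varepsilon$. This is the lower bound used in the proof of the positive
entropy theorem \cite[Theorem~B]{ART}. We do not reprove the dynamical and arithmetic parts of
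that application. We only point out that the eigenfunction varies there along a sequence, and
that the bounds in Theorem~\ref{thm:A} are uniform in $z_0$, with a radius linear in $N$.

\end{document}
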